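# Freeness, base change and tensor powers of rings of integer-valued polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott gave a sufficient condition for every $t$-linked extension of a domain $D$ to be polynomially regular, and showed that it makes $\operatorname{Int}(D)$ locally free. We give a necessary and sufficient condition, valid for all domains, and show that it makes $\operatorname{Int}(D)$ free. For Noetherian $D$ the condition says that $D_{\mathfrak p}$ is one-dimensional and analytically irreducible at every maximal ideal $\mathfrak p$ of depth one with finite residue field. In that case it is also equivalent to flatness of $\operatorname{Int}(D)$, and to bijectivity of $\operatorname{Int}(D)\otimes_D\operatorname{Int}(D)\to\operatorname{Int}(D^2)$.

## 1. Introduction

Throughout, $D$ is a domain with quotient field $K\ne D$. For a domain $A\supseteq D$ put
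$$\operatorname{Int}(D,A)=\{f\in \operatorname{Frac}(A)[X]: f(D)\subseteq A\},\qquad \operatorname{Int}(D)=\operatorname{Int}(D,D).$$
The extension $A$ is *polynomially regular* if $\operatorname{Int}(D)$ generates $\operatorname{Int}(D,A)$ as an $A$-module. It is *polynomially complete* if $\operatorname{Int}(D,A)=\operatorname{Int}(A)$. Let $\operatorname{Int}(D^r)$ be the ring of polynomials in $K[X_1,\dots,X_r]$ that map $D^r$ into $D$, and let
$$\theta_r:\operatorname{Int}(D)^{\otimes r}\longrightarrow \operatorname{Int}(D^r)$$
be the canonical map.

Let $\mathcal T$ be the set of $t$-maximal ideals of $D$, and $\mathcal T_f$ the subset of those with finite residue field. An extension $A$ is *$t$-linked* if $A=\bigcap_{\mathfrak p\in\mathcal T}A_{\mathfrak p}$. For a maximal ideal $\mathfrak p$ with $|D/\mathfrak p|=q<\infty$, put $\varphi_{\mathfrak p}=X^q-X$.

### Previous results

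The main theorem of Elliott [E1, Theorem 1.2] assumes that, for all $\mathfrak p\in\mathcal T_f$, the ideal $\mathfrak pD_{\mathfrak p}$ is principal and $\operatorname{Int}(D)_{\mathfrak p}=\operatorname{Int}(D_{\mathfrak p})$. It concludes that $\operatorname{Int}(D)$ is locally free, that every $t$-linked extension is polynomially regular, and that (b) and (c) of Theorem A below hold. The maps $\theta_r$ are then bijective.

Elliott [E2] later proved local freeness when $\operatorname{Int}$ commutes with localization and the characteristic ideals are $t$-invertible. Freeness over Dedekind domains is classical [CC, Remark II.3.7]. In [E1, §2.3] Elliott conjectured that flatness fails for some one-dimensional analytically irreducible Noetherian local domain, specifically for $\mathbb F_2[[T^2,T^3]]$ and $\mathbb F_2+T\mathbb F_4[[T]]$.

Problems 19 and 20 of [CFFG] ask whether $\operatorname{Int}(D)$ is always flat or free, and whether $\theta_r$ is always bijective. Counterexamples appeared in 2026.

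- Ma [M] gave a one-dimensional Noetherian local domain, with two branches, for which $\operatorname{Int}(D)$ is not flat.
- Jiang et al. [J] and Peng et al. [P] showed that $\theta_2$ need not be surjective.
- Tran and Nguyen [TN] answered the related Problem 22 with a non-Noetherian example, and left the Noetherian case open.

### New results

Call a local domain a **branch** if its maximal ideal $\mathfrak m$ is finitely generated and its $\mathfrak m$-adic completion is a one-dimensional domain. A branch need not be Noetherian. The Noetherian branches are the one-dimensional analytically irreducible local domains. A local domain with nonzero principal maximal ideal is a branch, since its completion is a DVR.

**Theorem A.** *For any domain $D$ that is not a field, the following are equivalent.*

1. *Every $t$-linked extension of $D$ is polynomially regular.*
2. *$\varphi_{\mathfrak p}\in\mathfrak p\operatorname{Int}(D)$ for every $\mathfrak p\in\mathcal T_f$.*
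3. *For every $\mathfrak p\in\mathcal T_f$, the ring $D_{\mathfrak p}$ is a branch and $\operatorname{Int}(D)_{\mathfrak p}=\operatorname{Int}(D_{\mathfrak p})$.*

*These conditions imply:*

- (a) *$\operatorname{Int}(D)$ is a free $D$-module.*
- (b) *$\operatorname{Int}(S^{-1}D)=S^{-1}\operatorname{Int}(D)$ for every multiplicative set $S$.*
- (c) *A $t$-linked extension is polynomially complete if and only if it is unramified with trivial residue field extensions at every $\mathfrak p\in\mathcal T_f$.*
- (d) *Every $\theta_r$ is bijective.*

Thus Elliott's hypothesis is replaced by a strictly weaker one that is also necessary, and "locally free" becomes "free". In particular $\operatorname{Int}(D)$ is free for every Krull domain. It is also free for both rings in Elliott's conjecture, so that conjecture is false.

Recall that $D$ is an *H domain* if each $t$-maximal ideal has the form $(D:_Dz)$ with $z\in K$. Noetherian, Mori and TV domains are H domains [E1, §1.3].

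**Theorem B.** *If $D$ is an H domain, the conditions of Theorem A are equivalent to flatness of $\operatorname{Int}(D)$, and to its freeness.*

**Theorem C.** *For a Noetherian domain $D$ the following are equivalent.*

1. *$\operatorname{Int}(D)$ is flat.*
2. *$\operatorname{Int}(D)$ is free.*
3. *Every $\theta_r$ is bijective.*
4. *$\theta_2$ is injective.*
5. *For every maximal ideal $\mathfrak p$ with finite residue field and $\operatorname{depth}D_{\mathfrak p}=1$, the ring $D_{\mathfrak p}$ is one-dimensional and analytically irreducible.*

*If $\dim D=1$, they are also equivalent to surjectivity of $\theta_2$.*

The proof also settles the Noetherian case of Problem 22.

**Corollary D.** *There are a one-dimensional Noetherian local domain $D$ and a domain $A\supseteq D$ with $\operatorname{Int}(D)\subseteq\operatorname{Int}(A)$ but $\operatorname{Int}(D^2)\not\subseteq\operatorname{Int}(A^2)$.*

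Several ideas below have earlier sources. Elliott introduced $X^2+X\notin\mathfrak m\operatorname{Int}(D)$ as an obstruction to flatness, and Ma's example uses it. The link between analytic irreducibility and polynomial approximation is developed in [CC, Chapter III]. Second differences and mixed derivatives are used as obstructions in [J] and [TN], respectively.

## 2. Preliminaries

We use the following standard facts.

**$t$-ideals** (see [E1, §1]). We have $D=\bigcap_{\mathfrak p\in\mathcal T}D_{\mathfrak p}$, and flat extensions are $t$-linked. An ideal contained in no member of $\mathcal T$ has a finitely generated subideal with the same property.

**Completions** [St, Tags 05GG, 05GH]. If $(D,\mathfrak m)$ is local and $\mathfrak m$ is finitely generated, then $\widehat D$ is a complete Noetherian local ring and $\widehat D/\mathfrak m^n\widehat D=D/\mathfrak m^n$.

**Normalization.** The normalization of a complete Noetherian local domain is module-finite and local. So a one-dimensional complete Noetherian local domain with finite residue field is a compact open subring of its quotient field, which is a local field.

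**Weierstrass theorem** (Dieudonné, Kaplansky [K]). If $F$ is a nonarchimedean local field, every continuous function from a compact subset of $F$ to $F$ is a uniform limit of polynomials in $F[X]$.

Let $P_n\subset K[X]$ be the space of polynomials of degree at most $n$. In its $K$-dual, let $C_n$ be the $D$-span of the coefficient functionals $c_0,\dots,c_n$. Let $M_n$ be the $D$-span of the evaluations at elements of $D$. Let $J_n\ne0$ be the ideal generated by the Vandermonde determinants of $n+1$ elements of $D$. Cramer's rule gives
$$J_nC_n\subseteq M_n\subseteq C_n. \tag{2.1}$$
A prime $\mathfrak p$ contains $J_n$ exactly when $|D/\mathfrak p|\le n$. In particular, every prime containing $J_n$ is maximal.

Suppose $(D,\mathfrak m)$ is local and $\mathfrak m$ is finitely generated. Then $J_n$ contains a power of $\mathfrak m$, so
$$\operatorname{Int}(D)\subseteq T[X],\qquad\text{where } T=\bigcup_N(D:_K\mathfrak m^N). \tag{2.2}$$
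The ring $T$ lies in $D[1/a]$ for every nonzero $a\in\mathfrak m$. Hence it lies in $D_P$ for every nonmaximal prime $P$.

## 3. The local theory

**Lemma 3.1.** *Let $(D,\mathfrak m)$ be local with $\mathfrak m$ finitely generated.*

- (a) *If $\mathfrak mT=T$, then $\dim\widehat D=1$.*
- (b) *If $\dim\widehat D=1$, then $\mathfrak m^r\subseteq aD$ for some $a\in\mathfrak m$ and $r\geq1$.*

*Proof.* (a) Nakayama's lemma gives $\mathfrak m^n\ne\mathfrak m^{n+1}$ for all $n$, so $\dim\widehat D\ge1$. Suppose $\dim\widehat D/Q\ge2$ for some prime $Q$. Let $C$ be the normalization of $\widehat D/Q$ and $\rho:D\to C$ the natural map. The ideal $\mathfrak mC$ is primary to the maximal ideal of $C$. So $\ker\rho$ is nonmaximal, and $\rho$ extends to $T\to\operatorname{Frac}C$.

For each height-one prime $\mathfrak q$ of $C$, the prime $\rho^{-1}(\mathfrak q)$ is also nonmaximal, so $\rho(T)\subseteq C_{\mathfrak q}$. Since $C$ is normal, $\rho(T)\subseteq C$. Then $1\in\mathfrak mT$ gives $1\in\mathfrak mC$, a contradiction.

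(b) By prime avoidance, choose $a\in\mathfrak m$ whose image lies in no minimal prime of $\widehat D$. Then $\mathfrak m^r\widehat D\subseteq a\widehat D$ for some $r$, so $\mathfrak m^r\subseteq aD+\mathfrak m^{r+1}$. Apply Nakayama's lemma in $D/aD$. ∎

**Lemma 3.2.** *Let $(D,\mathfrak m)$ be local with residue field $\mathbb F_q$. Let $B$ be a $D$-algebra such that $y^q-y\in\mathfrak mB$ for all $y\in B$. For every $x\in B$ and $N\ge1$ one can write*
$$x\equiv\sum_i a_ie_i\pmod{\mathfrak m^NB},$$
*where $a_i\in D$ and the $e_i\in B$ are, modulo $\mathfrak m^NB$, finitely many orthogonal idempotents with sum $1$.*

*If $D$ is a branch and $B$ is a domain containing $D$, then $f(B)\subseteq B$ for all $f\in\operatorname{Int}(D)$.*

*Proof.* In $B/\mathfrak mB$ we have $y=\sum_{c\in\mathbb F_q}c\,(1-(y-c)^{q-1})$, so this ring is spanned by idempotents. Idempotents lift modulo nilpotent ideals. By Nakayama's lemma for a nilpotent ideal, $B/\mathfrak m^NB$ is therefore spanned over $D$ by idempotents. Refining finitely many of them to an orthogonal family gives the first assertion.

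For the second, take $a$ as in Lemma 3.1(b). Write $f=g/a^j$ with $g\in D[X]$, and choose $N$ with $\mathfrak m^N\subseteq a^jD$. Then $g(x)\equiv\sum g(a_i)e_i\equiv0\pmod{a^jB}$. ∎

**Proposition 3.3.** *Let $(D,\mathfrak m)$ be local with residue field $\mathbb F_q$. The following are equivalent.*

1. *$X^q-X\in\mathfrak m\operatorname{Int}(D)$.*
2. *$D$ is a branch.*
3. *For each $n$ there are finitely many $\lambda_i\in M_n$ and $f_i\in\operatorname{Int}(D)$ with $g=\sum_i\lambda_i(g)f_i$ for all $g\in P_n$.*

The $f_i$ in (3) may have degree larger than $n$.

*Proof.* (1)⇒(2). Write $X^q-X=\sum b_i\delta_i$ with $b_i\in\mathfrak m$ and $\delta_i\in\operatorname{Int}(D)$. For $x\in\mathfrak m$, the element $x^q-x$ is a unit times $x$. Hence the $b_i$ generate $\mathfrak m$. Comparing coefficients of $X^q$ and using (2.2) gives $1\in\mathfrak mT$. By Lemma 3.1, $\dim\widehat D=1$ and $\mathfrak m^r\subseteq aD$ for some $a\in\mathfrak m$.

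In particular $a$ is not nilpotent in $\widehat D$. To show that $\widehat D$ is a domain, it therefore suffices to show that each nonzero $x\in\widehat D$ divides a power of $a$.

Choose $N$ with $x\notin\mathfrak m^N\widehat D$. For $f\in\operatorname{Int}(D)$ we have $f^q-f=\sum b_i\,(\delta_i\circ f)\in\mathfrak m\operatorname{Int}(D)$. So Lemma 3.2 gives $X\equiv\sum a_ie_i$ modulo $\mathfrak m^N\operatorname{Int}(D)$. For each $u\in D$, exactly one $e_i(u)$ is $1$ in the local ring $D/\mathfrak m^N$, the others are $0$, and $u\equiv a_i$ for that index.

Let $e$ be the sum of the $e_i$ with $a_i\equiv x$ modulo $\mathfrak m^N\widehat D$. Then $e(u)-e(0)$ is a unit whenever $u\equiv x$ modulo $\mathfrak m^N\widehat D$. Write $e-e(0)=Xg/a^j$ with $g\in D[X]$. For every such $u\in D$ we get $a^j\in uD$. Taking $u$ close enough to $x$ gives $a^j\in x\widehat D+a^{j+1}\widehat D$. Hence $a^j\in x\widehat D$.

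(2)⇒(3). Take $a$ as in Lemma 3.1(b). Choose $j$ with $a^j\in J_n$, and $N$ with $\mathfrak m^N\subseteq a^jD$. The image of $D[1/a]$ is dense in the local field $\widehat D[1/a]$. The preimage of $\mathfrak m^N\widehat D$ in $D[1/a]$ is $\mathfrak m^N$. Indeed, each ideal $a^s\mathfrak m^N$ contains a power of $\mathfrak m$, and so is contracted from $\widehat D$.

Let $a_1,\dots,a_t$ represent $D/\mathfrak m^N$. Apply the Weierstrass theorem to the characteristic functions of the cosets $a_i+\mathfrak m^N\widehat D$, and perturb the coefficients into the image of $D[1/a]$. We obtain $e_i\in\operatorname{Int}(D)$ whose values agree modulo $\mathfrak m^N$ with the characteristic function of $a_i+\mathfrak m^N$. Consequently
$$h_l=a^{-j}\Big(X^l-\sum_i a_i^le_i\Big)\in\operatorname{Int}(D)\qquad(0\le l\le n).$$
For $g\in P_n$ we have
$$g=\sum_i g(a_i)e_i+\sum_l a^jc_l(g)\,h_l,$$
and $a^jc_l\in M_n$ by (2.1).

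(3)⇒(1). Take $n=q$ and $g=X^q-X$. Then every $\lambda_i(g)$ lies in $\mathfrak m$. ∎

**Corollary 3.4.** *Let $\mathfrak p$ be a maximal ideal of a domain $D$ with finite residue field. Then $\varphi_{\mathfrak p}\in\mathfrak p\operatorname{Int}(D)$ if and only if $D_{\mathfrak p}$ is a branch and $\operatorname{Int}(D)_{\mathfrak p}=\operatorname{Int}(D_{\mathfrak p})$.*

*Proof.* Put $B=\operatorname{Int}(D)_{\mathfrak p}$. Then $B\subseteq\operatorname{Int}(D_{\mathfrak p})$ by [CC, Proposition I.2.2]. Also $B/\mathfrak pB=\operatorname{Int}(D)/\mathfrak p\operatorname{Int}(D)$, since $\mathfrak p$ is maximal. So the "if" part follows from Proposition 3.3.

Conversely, suppose $\varphi_{\mathfrak p}\in\mathfrak p\operatorname{Int}(D)$. Then $D_{\mathfrak p}$ is a branch by Proposition 3.3. By composition, $B/\mathfrak pB$ satisfies the identity $y^q=y$. Lemma 3.2, applied to the element $X\in B$, gives $f=f(X)\in B$ for every $f\in\operatorname{Int}(D_{\mathfrak p})$. ∎

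## 4. Proofs of Theorems A and B

Write $R=\operatorname{Int}(D)$. Corollary 3.4 proves (2)⇔(3) in Theorem A.

### 4.1. The implication (1)⇒(2)

For $\mathfrak p\in\mathcal T_f$, let $A=D+Y\mathfrak p[Y]\subseteq D[Y]$. This extension is $t$-linked, because $\bigcap_{\mathfrak q\in\mathcal T}D_{\mathfrak q}=D$ and $\bigcap_{\mathfrak q\in\mathcal T}\mathfrak pD_{\mathfrak q}=\mathfrak p$. The polynomial $Y\varphi_{\mathfrak p}(X)$ lies in $\operatorname{Int}(D,A)$, which equals $AR$ by (1). Comparing coefficients of $Y$ gives $\varphi_{\mathfrak p}\in\mathfrak pR$.

### 4.2. A global interpolation formula

In §§4.2–4.4 we assume (2) and (3). Put
$$W_n=\bigcap_{\mathfrak p\in\mathcal T}(M_n)_{\mathfrak p},$$
so that $M_n\subseteq W_n\subseteq C_n$. Let $W$ be the set of $K$-linear maps $K[X]\to K$ whose restriction to each $P_n$ lies in $W_n$. Every $\lambda\in W$ maps $R$ into $\bigcap_{\mathfrak p\in\mathcal T}D_{\mathfrak p}=D$.

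**Proposition 4.1.** *For each $n$ there are finitely many $\lambda_i\in W$ and $f_i\in R$ such that*
$$g=\sum_i\lambda_i(g)f_i\qquad\text{for all } g\in P_n. \tag{4.1}$$

*Proof.* We claim that, for a maximal ideal $\mathfrak n$,
$$(W_n)_{\mathfrak n}=(M_n)_{\mathfrak n}\ \text{ if }\mathfrak n\in\mathcal T_f,\qquad (W_n)_{\mathfrak n}=(C_n)_{\mathfrak n}\ \text{ otherwise}.$$
The first case is clear. If $D/\mathfrak n$ is infinite, then $J_n\not\subseteq\mathfrak n$ and (2.1) applies.

In the remaining case $\mathfrak n\notin\mathcal T$. So $\mathfrak n$ has a finitely generated subideal $\mathfrak a$ contained in no member of $\mathcal T$. The radical of $J_nD_{\mathfrak n}$ contains $\mathfrak n$, so $s\mathfrak a^k\subseteq J_n$ for some $k$ and some $s\notin\mathfrak n$. By (2.1), $sC_n\subseteq W_n$. This proves the claim.

The claim shows that restriction $W_{n+1}\to W_n$ is locally surjective, hence surjective. So every element of $W_n$ extends to an element of $W$.

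Let $E\subseteq\operatorname{Hom}_K(P_n,K[X])$ be the $D$-span of the maps $g\mapsto\lambda(g)f$ with $\lambda\in W_n$ and $f\in R$. It remains to show that the inclusion $\iota:P_n\to K[X]$ lies in $E$. It suffices to show $\iota\in E_{\mathfrak n}$ for every maximal ideal $\mathfrak n$.

If $\mathfrak n\notin\mathcal T_f$, use $g=\sum c_l(g)X^l$.

If $\mathfrak n\in\mathcal T_f$, then $\mathfrak nD_{\mathfrak n}$ is finitely generated, so $(M_n)_{\mathfrak n}\supseteq\mathfrak n^N(C_n)_{\mathfrak n}$ for some $N$. Every element of $D_{\mathfrak n}$ is congruent to an element of $D$ modulo $\mathfrak n^ND_{\mathfrak n}$. Hence $(M_n)_{\mathfrak n}$ contains the evaluations at all elements of $D_{\mathfrak n}$. Now apply Proposition 3.3(3) to $D_{\mathfrak n}$ and use $\operatorname{Int}(D_{\mathfrak n})=R_{\mathfrak n}$. ∎

By extension of scalars, (4.1) holds for polynomials of degree at most $n$ with coefficients in any $K$-vector space.

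### 4.3. Freeness

*Step 1: $R$ is a direct summand of $D^{(\mathbb N)}$.* By Proposition 4.1 we can choose inductively integers $n_1<n_2<\cdots$ and endomorphisms $e_j$ of $R$ such that:

- $e_j=\beta_j\alpha_j$ factors through a finite free module $F_j$;
- $e_j$ is the identity on $R\cap P_{n_j}$;
- $e_j(R)\subseteq P_{n_{j+1}}$.

Put $e_0=0$ and $d_j=e_j-e_{j-1}$. For $g\in R$, almost all $d_jg$ vanish, and
$$g=\sum_j d_jg=\sum_j\beta_{j+1}\alpha_{j+1}d_jg.$$
So the identity of $R$ factors through $\bigoplus_jF_{j+1}$.

*Step 2: for each $d\ge0$ there is a surjective $D$-linear map $R\to D$ that vanishes on all polynomials of degree less than $d$.*

Let $H$ be the module of $D$-linear maps $R\to D$ vanishing on $R\cap P_d$. We first show that the elements $\lambda(f)$, for $\lambda\in H$ and $f\in R$, generate the unit ideal.

Let $\mathfrak n$ be maximal and take $j$ with $n_j\ge d$. Projective modules over local rings are free, so $R_{\mathfrak n}$ is free of infinite rank. Since $e_j$ has finite rank modulo $\mathfrak n$, some $f\in R$ has $f-e_jf\notin\mathfrak nR$. By Step 1, some $\lambda_0:R\to D$ has $\lambda_0(f-e_jf)\notin\mathfrak n$. The map $\lambda_0\circ(1-e_j)$ lies in $H$, as required.

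So we may write $1=\sum\lambda_i(f_i)$ with $\lambda_i\in H$ and $f_i\in R$. All primes of $D/J_d$ are maximal, so every open cover of its spectrum has a finite disjoint clopen refinement. Hence there are $\epsilon_i,b_i\in D$ such that, modulo $J_d$, the $\epsilon_i$ are orthogonal idempotents with sum $1$ and $\epsilon_ib_i\lambda_i(f_i)\equiv\epsilon_i$. Put $\lambda=\sum\epsilon_ib_i\lambda_i\in H$ and $f=\sum\epsilon_if_i$. Then $\lambda(f)=1-v$ with $v\in J_d$.

By (2.1), the functional $vc_d$ on $P_d$ is a $D$-combination of evaluations. It therefore extends to a map $\mu:R\to D$ that vanishes in degrees less than $d$ and has $\mu(X^d)=v$. Put $c=\mu(f)$. Then
$$\big(\mu+(1-c)\lambda\big)\big(f+(1-c)X^d\big)=c+(1-c)v+(1-c)(1-v)=1.$$
This proves Step 2.

*Step 3.* By Step 2, choose successively $\mu_i:R\to D$ and $g_i\in R$ with $\mu_i(g_i)=1$, such that $\mu_{i+1}$ vanishes in all degrees at most $\deg g_i$. The degrees of the $g_i$ strictly increase. So $g\mapsto(\mu_i(g))_i$ maps $R$ into $D^{(\mathbb N)}$. It is onto, because the images of the $g_i$ form a unitriangular system.

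Thus $R\cong D^{(\mathbb N)}\oplus Q$, where $Q$ is a summand of $D^{(\mathbb N)}$ by Step 1. Eilenberg's swindle gives $D^{(\mathbb N)}\oplus Q\cong D^{(\mathbb N)}$. This proves (a).

### 4.4. The remaining assertions of Theorem A

**Condition (1).** Let $A$ be $t$-linked and $g\in\operatorname{Int}(D,A)$. For $\lambda\in W$ and $\mathfrak p\in\mathcal T$, the element $\lambda(g)$ is a $D_{\mathfrak p}$-combination of values of $g$ on $D$. So $\lambda(g)\in\bigcap_{\mathfrak p}A_{\mathfrak p}=A$, and (4.1) gives $g\in AR$.

**(b).** The extension $S^{-1}D$ is $t$-linked, so $\operatorname{Int}(S^{-1}D)\subseteq\operatorname{Int}(D,S^{-1}D)=S^{-1}R$. The reverse inclusion holds for all domains [CC, Proposition I.2.2].

**(c).** Let $\mathfrak p\in\mathcal T_f$ have residue field $\mathbb F_q$. The extension $A$ is unramified with trivial residue field extensions at $\mathfrak p$ exactly when every localization of $A/\mathfrak pA$ at a prime is $\mathbb F_q$. This is equivalent to $\varphi_{\mathfrak p}(A)\subseteq\mathfrak pA$.

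If $A$ is polynomially complete, then $R\subseteq\operatorname{Int}(A)$, so condition (2) gives $\varphi_{\mathfrak p}(A)\subseteq\mathfrak pA$.

Conversely, suppose these inclusions hold and $A$ is $t$-linked. Each $f\in R$ maps $A_{\mathfrak p}$ into itself for every $\mathfrak p\in\mathcal T$. For $\mathfrak p\in\mathcal T_f$ this is Lemma 3.2, and otherwise $f\in D_{\mathfrak p}[X]$ by (2.1). Hence $R\subseteq\operatorname{Int}(A)$, and
$$\operatorname{Int}(D,A)=AR\subseteq\operatorname{Int}(A)\subseteq\operatorname{Int}(D,A).$$

**(d).** The map $\theta_r$ is injective, since $R^{\otimes r}$ is free and $\theta_r\otimes K$ is bijective. For $G\in\operatorname{Int}(D^r)$, apply (4.1) in each variable:
$$G=\sum(\lambda_{i_1}\otimes\cdots\otimes\lambda_{i_r})(G)\,f_{i_1}(X_1)\cdots f_{i_r}(X_r).$$
For every $\mathfrak p\in\mathcal T$, each coefficient is a $D_{\mathfrak p}$-combination of values of $G$ on $D^r$. So the coefficients lie in $D$. This completes the proof of Theorem A. ∎

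### 4.5. Proof of Theorem B

By Theorem A it suffices to show that flatness implies condition (2). Let $\mathfrak p=(D:_Dz)\in\mathcal T_f$. Multiplication by $z$ embeds $D/\mathfrak p$ in $K/D$. If $R$ is flat, it therefore embeds $R/\mathfrak pR$ in $K[X]/R$. Since $z\varphi_{\mathfrak p}\in R$, we get $\varphi_{\mathfrak p}\in\mathfrak pR$. ∎

## 5. Proof of Theorem C

Let $D$ be Noetherian and $\mathfrak p$ maximal. Then $\operatorname{Int}(D^r)_{\mathfrak p}=\operatorname{Int}(D_{\mathfrak p}^r)$. The inclusion $\subseteq$ holds because $D$ is $\mathfrak p$-adically dense in $D_{\mathfrak p}$ and ideals of $D_{\mathfrak p}$ are closed. The inclusion $\supseteq$ holds because the values of a polynomial on $D^r$ span a finitely generated $D$-module.

Moreover, $\mathfrak p\in\mathcal T$ exactly when $\operatorname{depth}D_{\mathfrak p}=1$. So Theorems A and B give (1)⇔(2)⇔(5)⇒(3)⇒(4). Since $\theta_2$ localizes, the rest of Theorem C follows from the next two propositions.

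**Proposition 5.1.** *Let $(D,\mathfrak m)$ be Noetherian local of depth one with finite residue field. If $\theta_2$ is injective, then $\dim D=1$.*

*Proof.* Put $R=\operatorname{Int}(D)$, $\varphi=\varphi_{\mathfrak m}$ and $T_n=(D:_K\mathfrak m^n)$. The inclusion $T_n\to T$ factors through $R$. Namely, send $w$ to $w\varphi^n$, and then take the coefficient of $X^{qn}$, using (2.2).

A torsion element of $R\otimes T$ comes from a torsion element of some $R\otimes T_n$. The latter maps to zero in $R\otimes R$, which is torsion-free by hypothesis. So $R\otimes T$ is torsion-free, and the multiplication map $R\otimes T\to T[X]$ is injective. It follows that $D[X]\otimes T\to R\otimes T$ is onto, that is, $(R/D[X])\otimes T=0$.

Suppose $T\ne\mathfrak mT$. Then $T$ maps $D$-linearly onto $D/\mathfrak m$, so $R=D[X]+\mathfrak mR$. Fix a nonzero $x\in\mathfrak m$ and consider the ideal $I=\{f(x)-f(0):f\in R\}$. We get $I=xD+\mathfrak mI$, so $I=xD$ by Nakayama's lemma.

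Since the depth is one, there is $z\in T_1\setminus D$. Then $z\varphi\in R$, so $zx(x^{q-1}-1)\in xD$. This forces $z\in D$, a contradiction. Hence $T=\mathfrak mT$, and Lemma 3.1(a) applies. ∎

**Proposition 5.2.** *Let $(D,\mathfrak m)$ be one-dimensional Noetherian local with finite residue field. If $\widehat D$ is not a domain, then $\theta_2$ is neither injective nor surjective.*

The proof occupies §§5.1–5.3.

### 5.1. Passage to the completion

Fix a nonzero $a\in\mathfrak m$. Put $\Lambda=\widehat D$ and $L=K\otimes_D\Lambda=\Lambda[1/a]$. Then $L$ is an Artinian ring containing $\Lambda$, and it is not a field. Give $L$ the topology in which the $a^n\Lambda$ form a basis of neighbourhoods of $0$. A subset is *bounded* if it lies in some $a^{-n}\Lambda$. A $\Lambda$-submodule is bounded exactly when it is finitely generated.

Put
$$R_r=\{G\in L[X_1,\dots,X_r]:G(\Lambda^r)\subseteq\Lambda\}.$$
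Since $D/a^nD=\Lambda/a^n\Lambda$, we have $L=K+\Lambda$ and $K\cap\Lambda=D$. Together with the density of $D$ in $\Lambda$, this gives $R_r=\operatorname{Int}(D^r)+\Lambda[X_1,\dots,X_r]$. By flatness of $\Lambda$, it follows that $R_r=\operatorname{Int}(D^r)\otimes_D\Lambda$. So it suffices to show that
$$\widehat\theta:R_1\otimes_\Lambda R_1\longrightarrow R_2$$
is neither injective nor surjective.

**Lemma 5.3.** *Let $\epsilon L$ be a local factor of $L$, with $\epsilon$ idempotent and maximal ideal $\mathfrak n$. Put $Q=\{x\in\Lambda:\epsilon x\in\mathfrak n\}$, and let $U\subseteq\Lambda$ be a coset of $Q+a^N\Lambda$. Then $\epsilon\mathbf 1_U$ is a uniform limit on $\Lambda$ of polynomials $h\in\epsilon L[X]$ satisfying $h(0)=\epsilon\mathbf 1_U(0)$.*

*Proof.* The ring $\Lambda/Q$ is a compact open subring of the local field $\epsilon L/\mathfrak n$. Apply the Weierstrass theorem there and lift the coefficients. This gives $h_0\in\epsilon L[X]$ with
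$$h_0(x)-\epsilon\mathbf 1_U(x)\in a\epsilon\Lambda+\mathfrak n\qquad(x\in\Lambda).$$
These differences are bounded. So they lie in $a\epsilon\Lambda+\mathfrak b$ for some finitely generated $\Lambda$-submodule $\mathfrak b\subseteq\mathfrak n$.

Since $\mathfrak b$ is nilpotent, $\Lambda'=\epsilon\Lambda[\mathfrak b]$ is module-finite over $\Lambda$, and the powers of the ideal $\mathfrak j=\mathfrak m\Lambda'+\mathfrak b\Lambda'$ tend to $0$. The residue characteristic $\ell$ lies in $\mathfrak j$. By the binomial theorem and induction,
$$h_0(x)^{\ell^n}\equiv\epsilon\mathbf 1_U(x)\pmod{\mathfrak j^{n+1}}.$$
So these powers converge uniformly. Finally, correct their constant terms by elements tending to $0$. ∎

### 5.2. The reduced case

Suppose $L$ is reduced. Then it has two distinct field factors $\epsilon_1L$ and $\epsilon_2L$. For $i=1,2$, let $I_i=\Lambda\cap\epsilon_iL$, a nonzero proper ideal of $\Lambda$. Choose $b_i\in I_i\setminus\mathfrak mI_i$. The formula $\Delta_i f=f(b_i)-f(0)$ defines a $\Lambda$-linear map $\Delta_i:R_1\to I_i$.

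Apply Lemma 5.3 to the factor $\epsilon_iL$ and the coset of $b_i$, with $N$ so large that this coset misses $0$. We obtain $h_i\in R_1\cap\epsilon_iL[X]$ with $h_i(0)=0$ and $h_i(b_i)\in\epsilon_i+a\Lambda$ after multiplication by $b_i$ in the following precise sense: there is $h_i\in\epsilon_iL[X]$ with
$$h_i(\Lambda)\subseteq\epsilon_i\Lambda,\qquad h_i(0)=0,\qquad h_i(b_i)\in\epsilon_i+a\Lambda,$$
and it is the product $f_i=b_ih_i$ that lies in $R_1$. Then $\Delta_if_i\equiv b_i\pmod{\mathfrak mI_i}$.

The image of $f_1\otimes f_2$ in $(I_1/\mathfrak mI_1)\otimes(I_2/\mathfrak mI_2)$ is therefore nonzero. But $f_1(X)f_2(Y)=0$. So $\widehat\theta$ is not injective.

Next put $b=b_1$, and for $G\in R_2$ let
$$\Delta G=G(b,b)-G(b,0)-G(0,b)+G(0,0).$$
Since $\Delta(f(X)g(Y))=\Delta_1f\cdot\Delta_1g$, the map $\Delta$ sends the image of $\widehat\theta$ into $I_1^2\subseteq\mathfrak mI_1$. But $G=bh_1(X)h_1(Y)$ lies in $R_2$, and $\Delta G\equiv b\pmod{\mathfrak mI_1}$. So $\widehat\theta$ is not surjective.

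### 5.3. The nonreduced case

Now choose a local factor $\epsilon L$ whose maximal ideal $\mathfrak n$ is nonzero, and let $Q$ be as in Lemma 5.3. Put
$$B=\{f'(0):f\in R_1\}\subseteq L.$$
This is a $\Lambda$-subalgebra, by the chain rule applied to $f\circ(g-g(0))$. We claim that
$$\nu B\text{ is bounded for each }\nu\in\mathfrak n. \tag{5.1}$$
After multiplying by a power of $a$, we may assume $\nu\in\Lambda$. Say $\nu^{s+1}=0$. For $f\in R_1$, the polynomial $f(\nu X)$ lies in $R_1$ and has degree at most $s$. Its linear coefficient is $\nu f'(0)$. By (2.1), $J_s\nu f'(0)\subseteq\Lambda$, which proves (5.1).

*Failure of surjectivity.* Since $\mathfrak n$ is nonzero and nilpotent, there is $w_0\in\epsilon L$ with $w_0\mathfrak n^2=0$ and $w_0\mathfrak n\ne0$. By (5.1), $w=w_0/a^j$ lies outside $B$ for large $j$. Fix such a $w$, choose $N$ with $a^Nw\in\Lambda$, and put $U=Q+a^N\Lambda$.

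Since $wQ^2=0$, we have $wxy\in\Lambda$ for all $x,y\in U$. As $\Lambda$ is open, a close enough approximation $h$ from Lemma 5.3 gives
$$G=wXYh(X)h(Y)\in R_2,\qquad G_{XY}(0,0)=w\notin B. \tag{5.2}$$
Every polynomial in the image of $\widehat\theta$ has its mixed derivative at the origin in $B$. So $\widehat\theta$ is not surjective.

*Failure of injectivity.* Let $\mathfrak s$ be the annihilator of $\mathfrak n$ in $\epsilon L$. Then $\mathfrak s\ne0$ and $\mathfrak s^2=0$. Fix a power $c$ of $a$ with $c\epsilon\in\Lambda$.

Given $w\in\mathfrak s$, choose $N$ with $a^Nw\in\Lambda$ and put $U=Q+a^N\Lambda$. The functions $c\epsilon x\mathbf 1_U(x)$ and $cwx\mathbf 1_U(x)$ both map $\Lambda$ into $\Lambda$. So, for a close enough approximation $h$, the polynomial $u=cXh$ satisfies
$$u\in R_1,\qquad wu\in R_1,\qquad u'(0)=c\epsilon.$$
In particular $cw\in B$. Hence $\mathfrak s=c\mathfrak s\subseteq\epsilon B$. The tensor
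$$\tau_w=u\otimes wu-wu\otimes u$$
lies in $\ker\widehat\theta$. We show that it is nonzero for suitable $w$.

Let $\nu_1,\dots,\nu_t$ generate the ideal $\mathfrak n$. Multiplication by these elements embeds $\epsilon B/\mathfrak s$ in $\bigoplus_i\nu_iB$. By (5.1), $\epsilon B/\mathfrak s$ is a finitely generated $\Lambda$-module. Since $\mathfrak s^2=0$, the ring $\epsilon B$ is integral over $\epsilon\Lambda$. So $\epsilon B=C+\mathfrak s$ for some module-finite $\epsilon\Lambda$-subalgebra $C$.

The intersection $\mathfrak s_0=C\cap\mathfrak s$ is a bounded ideal of $\epsilon B$. Let $\partial:\epsilon B\to\epsilon B/C\cong\mathfrak s/\mathfrak s_0$ be the projection. The $\Lambda$-bilinear map
$$R_1\times R_1\to\mathfrak s/\mathfrak s_0,\qquad (f,g)\mapsto\epsilon f'(0)\cdot\partial(\epsilon g'(0)),$$
sends $\tau_w$ to $c^2w+\mathfrak s_0$, because $\partial(c\epsilon)=0$. Since $c^2\mathfrak s=\mathfrak s$ is unbounded, this is nonzero for some $w$.

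This proves Proposition 5.2, and hence Theorem C. ∎

### 5.4. Proof of Corollary D

We use a classical construction of F. K. Schmidt. Take $y\in t\mathbb F_2[[t]]$ transcendental over $\mathbb F_2(t)$. Then $V=\mathbb F_2(t,y^2)\cap\mathbb F_2[[t]]$ is a DVR with completion $\mathbb F_2[[t]]$. The domain $D=V[y]\cong V[Z]/(Z^2-y^2)$ is one-dimensional Noetherian local with residue field $\mathbb F_2$. Its completion $\mathbb F_2[[t]][Z]/(Z-y)^2$ is not reduced.

With $B$ as in §5.3, and following the idea of [TN], put
$$A=\{G\in\operatorname{Int}(D^2): G_X(0,0),\ G_Y(0,0),\ G_{XY}(0,0)\in B\}.$$
By the product rule, $A$ is a $D$-algebra containing $X$ and $Y$.

Let $f\in\operatorname{Int}(D)$. Translation shows that $f'(D)\subseteq B$, and $f''=0$ in characteristic $2$. The chain rule therefore gives $f(A)\subseteq A$. So $\operatorname{Int}(D)\subseteq\operatorname{Int}(A)$.

Since $\operatorname{Int}(D^2)$ spans $R_2$ over $\Lambda$, (5.2) yields some $G\in\operatorname{Int}(D^2)\setminus A$. Its value at $(X,Y)\in A^2$ is $G\notin A$. So $G\notin\operatorname{Int}(A^2)$. ∎

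## 6. Examples and scope

**Orders in number fields.** An order $\mathcal O$ has reduced completions. By Theorem C, $\operatorname{Int}(\mathcal O)$ is free exactly when only one prime of the maximal order lies over each prime of $\mathcal O$. Otherwise it is not flat, and $\theta_2$ is neither injective nor surjective. For instance, $\operatorname{Int}(\mathbb Z[\sqrt{-3}])$ is free, while $\operatorname{Int}(\mathbb Z[\sqrt{-7}])$ is not flat.

**A non-Noetherian branch.** The ring $\mathbb F_2[[t^2,t^3]]+Y\,\mathbb F_2((t))[[Y]]$ has nonprincipal maximal ideal $(t^2,t^3)$ and completion $\mathbb F_2[[t^2,t^3]]$. Theorem A applies to it.

**The H hypothesis in Theorem B cannot be dropped.** Let $V$ be a valuation domain with finite residue field and nonprincipal maximal ideal. Then $\operatorname{Int}(V)=V[X]$ is free [CC, §I.3]. But the maximal ideal is $t$-maximal and not finitely generated, so the conditions of Theorem A fail. We do not classify flatness outside the class of H domains.

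**The dimension hypothesis for surjectivity cannot be dropped.** Let $D=\mathbb F_q+(s,t)^2\mathbb F_q[[s,t]]$. It has depth one and dimension two, so $\theta_2$ is not injective. Here $T=\mathbb F_q[[s,t]]$ and $\varphi T[X]\subseteq\operatorname{Int}(D)$, where $\varphi=X^q-X$.

By (2.1), any $G\in\operatorname{Int}(D^2)$ lies in $T[X,Y]$. Division gives $G=G_0+\varphi(X)G_1+\varphi(Y)G_2$, with $G_i\in T[X,Y]$ and $G_0$ of degree less than $q$ in each variable. The last two terms lie in the image of $\theta_2$. So $G_0$ is integer-valued, and $G_0\in D[X,Y]$ because $J_{q-1}=D$. Hence $\theta_2$ is surjective.
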